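\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Grid}[1]{\operatorname{Grid}(#1)}
\newcommand{\perm}{\operatorname{perm}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title[Rook placements and Robinson--Schensted shape]{Rook placements on permutation grids and the Robinson--Schensted shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewis and Won showed that the crossword grid of a permutation has a unique rook placement exactly when the Robinson--Schensted shape of the permutation is a hook. We prove a sharp quantitative form of this theorem: among permutations of any length whose shape has $d$ boxes outside its first row and column, the least number of placements is $\big((1+o(1))\,d/(\sqrt2\,e\ln d)\big)^{2d}$. We also settle three conjectures of Lewis and Won. The grids with at most two placements are those of the skew-merged permutations, as conjectured, and all others have at least five. On the other hand, the conjectured layered permutations do not maximize the number of placements, and this number can be congruent to $3$ modulo $4$. In fact, almost every positive integer counts the placements on some permutation grid.
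\end{abstract}

\maketitle

\section{Introduction}

The black squares of a crossword puzzle cut its rows and columns into across and down words. A \emph{rook placement} is a set of white squares that meets each word exactly once. Lewis and Won \cite{LW} introduced these placements, paying particular attention to the grid $\Grid{w}$ whose black squares form the matrix of a permutation $w\in\Sym_n$. We write $R(w)$ for the number of rook placements on this grid.

The same objects arise in the theory of alternating sign matrices: $R(w)$ counts the alternating sign matrices of order $n+2$ whose $-1$s form the matrix of $w$ inside a border. In that language, Brualdi and Kim \cite{BK} proved that $R(w)\ge1$ and characterized the case of equality; see \cite{BFMT} for a more general existence criterion. Lewis and Won proved that $R(w)=1$ if and only if the Robinson--Schensted shape $\lambda$ of $w$ is a hook \cite[Theorem~3.7]{LW}, and that $R(w)=2$ for all other skew-merged permutations. They asked whether $R(w)$ is related to $\lambda$ in general \cite[Question~3.12]{LW}.

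Our main result gives such a relation. Let
\[
d(w)=n+1-\lambda_1-\lambda_1'
\]
be the number of boxes of $\lambda$ outside the first row and column, so that the theorem of Lewis and Won says that $R(w)\geq 2$ if and only if $d(w)\geq1$. We show in Theorem~\ref{thm:main} that
\[
\min_{d(w)=d}R(w)=\left(\frac{(1+o(1))\,d}{\sqrt2\,e\,\ln d}\right)^{2d}\qquad(d\to\infty),
\]
where the minimum is over permutations of all lengths. We also prove \cite[Conjecture~3.9]{LW}, which says that only skew-merged permutations have $R(w)\le2$. Finally, we disprove \cite[Conjectures~3.10 and~3.14]{LW}, which concern the possible values and the largest value of $R(w)$.

Section~\ref{sec:basic} fixes notation and collects some tools. In Section~\ref{sec:small} we treat the skew-merged conjecture and then prove the main theorem. In Section~\ref{sec:large} we show that the maximum of $R$ on $\Sym_n$ is $(\Theta(n))^{2n}$ and that the values of $R$ have density one. Section~\ref{sec:questions} records what remains open.

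\section{Rook placements on permutation grids}\label{sec:basic}

Let $w=w_1\cdots w_n\in\Sym_n$. We use matrix coordinates, and call the black squares $(i,w_i)$ of $\Grid w$ \emph{points}. Thus an increasing sequence of points runs from northwest to southeast. By Schensted's theorem \cite{Sch}, $\lambda_1$ and $\lambda_1'$ are the greatest lengths of an increasing and of a decreasing sequence.

Four words $N_p,S_p,W_p,E_p$ run from each point $p$ to the four sides of the grid. Exactly one word in each direction is empty, which leaves $2n-2$ nonempty across words and $2n-2$ nonempty down words. If $p\ne q$, then exactly one across word of $p$ crosses a down word of $q$, and it crosses only one. A rook placement is the same as a perfect matching of the nonempty words into crossing pairs. The number $R(w)$ is invariant under the symmetries of the square.

\begin{lemma}[{\cite[Proposition~3.3 and Remark~3.4]{LW}}]\label{lem:delete}
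We have $R(w)\geq1$ for every $w$. Deleting a point on an edge of the grid, together with its row and column, does not increase $R$.
\end{lemma}

\begin{lemma}\label{lem:inflate}
Replacing a point by a block that is itself a permutation grid does not decrease $R$.
\end{lemma}

\begin{proof}
Fix a placement on the block. It uses all words of the block's points except for one in each direction. These four cross the words of the other points exactly as the four words of the replaced point did.
\end{proof}

To compute $R(w)$ we read the grid one row at a time. Work in $\mathbb Z[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2)$, where a monomial records the columns whose current down word already holds a rook. We abbreviate sums of variables as in $z_{245}=z_2+z_4+z_5$, and put $F=z_1+\dots+z_n$. A row with its point in column $j$ acts by
\[
T_jh=\Big(\sum_{i<j}z_i\Big)\Big(\sum_{i>j}z_i\Big)\,[z_j]h,
\]
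where $[z_j]h$ is the coefficient of $z_j$ in $h$, and an empty sum is replaced by $1$. For $n\geq3$, define
\[
\langle f,f'\rangle=[z_1\cdots z_n]\;z_{w_{n-1}}f'\cdot T_{w_{n-1}}\cdots T_{w_2}(z_{w_2}f).
\]
Of the two sums in the definition of $T_{w_1}$, let $f_1$ be the one containing $z_{w_2}$ and $f_0$ the other. Define $f_1'$ and $f_0'$ in the same way from $w_n$ and $w_{n-1}$. Every placement contains the squares $(1,w_2)$ and $(n,w_{n-1})$, so $R(w)=\langle f_0,f'_0\rangle$.

\begin{example}\label{ex:small}
For $w=24153$ we have $f_0=z_1$ and $f_0'=z_{12}$. Since
$T_5T_1T_4(z_4z_1)=z_{1234}\,z_{234}\,z_{23}$,
we find $R(w)=5$. For $w=251364$ we have $f_0=z_1$ and $f_0'=z_{123}$, and
\[
T_6T_3T_1T_5(z_5z_1)=z_{12345}\,(2z_1z_2z_{45}+3z_{12}z_4z_5).
\]
Hence $R(w)=16$ and $\langle f_0,F\rangle=20$. Here $T_1T_5(z_5F)=2\,T_1T_5(z_5z_1)$, so for all $X,Y$,
\begin{equation}\label{eq:sixteen}
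\langle XF+f_0,\,YF+f'_0\rangle=(1+2X)(16+20Y).
\end{equation}
\end{example}

\section{Permutation grids with few placements}\label{sec:small}

\subsection{Skew-merged permutations}

A permutation is \emph{skew-merged} if it is the union of an increasing and a decreasing sequence, or equivalently if it avoids $2143$ and $3412$ \cite{Sta}. These permutations have $R(w)\le2$ by \cite[Proposition~3.8]{LW}. We prove the converse, with the best possible gap.

\begin{theorem}\label{thm:skew}
If $w$ is not skew-merged, then $R(w)\ge5$. Consequently, $R(w)\le2$ if and only if $w$ is skew-merged, and $R(w)$ is never $3$ or $4$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:delete}, we may assume that deleting any point on an edge leaves a skew-merged permutation. Then every occurrence of $2143$ or $3412$ contains all points on the edges. After a reflection, $w$ has an occurrence of $2143$; call its points $a,b,c,e$ from north to south. They must be the northernmost, westernmost, easternmost and southernmost points of $w$, respectively. So there is no other occurrence of either pattern.

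The rows and columns of these four points divide the rest of the grid into a $3\times3$ array of cells. A point in cell $(1,1)$, $(1,2)$ or $(2,1)$ would give the pattern $32154$, $23154$ or $31254$, each of which has a second occurrence of $2143$. So these cells are empty, and by symmetry so are $(3,3)$, $(3,2)$ and $(2,3)$. Points in both $(1,3)$ and $(3,1)$ would give $351624$, which contains $3412$. After transposing if necessary, cell $(3,1)$ is empty.

The points in cell $(1,3)$ now occupy consecutive rows and consecutive columns, as do those in cell $(2,2)$. Thus $w$ is obtained from one of
\[
2143,\qquad 21354,\qquad 24153,\qquad 251364
\]
by replacing points with blocks. These have $5$, $17$, $5$ and $16$ placements, by \cite[Proposition~3.15]{LW} and Example~\ref{ex:small}. Now apply Lemma~\ref{lem:inflate}.
\end{proof}

\subsection{Shapes far from a hook}

Let $\mu(d)$ be the least value of $R(w)$ over all permutations with $d(w)=d$. Deleting a point lowers $d(w)$ by at most one, so by Lemma~\ref{lem:delete} this is also the least value over all $w$ with $d(w)\geq d$.

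\begin{theorem}\label{thm:main}
As $d\to\infty$,
\[
\mu(d)^{1/(2d)}\sim\frac{d}{\sqrt2\,e\,\ln d}.
\]
\end{theorem}

There is no upper bound on $R(w)$ in terms of $d(w)$ alone: the permutation $2\,1\,3\,4\cdots(n-2)\,n\,(n-1)$ has $d(w)=1$ and $R(w)=4^{n-3}+1$ by \cite[Proposition~3.15]{LW}.

We begin with the construction, which consists of four thickened monotone sequences arranged in a pinwheel.

\begin{proposition}\label{prop:upper}
We have $\displaystyle\ln\mu(d)\le 2d\ln\frac{d}{\sqrt2\,e\ln d}+o(d)$.
\end{proposition}

\begin{proof}
Let $b=\lceil\ln^2d\rceil$, let $\ell$ be least with $4\ell b-4\ell-4b\geq d$, and put $n=4\ell b=d+O(d/\ln^2d)$. Let $v$ be the layered permutation with $\ell$ decreasing layers of size $b$. In $2413$, replace the first and last points by $v$ and the other two by the reverse of $v$. The result $w\in\Sym_n$ has $\lambda_1,\lambda_1'\le2\ell+2b$, so $d(w)\geq d$.

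Each quadrant of the grid contains one block. Number the blocks $1,\dots,4$ clockwise, with indices modulo $4$. Seen from one of the two sides adjacent to its quadrant, block $i$ is the nearest block. Seen from the other, it is second, behind block $i-1$.

Call a word \emph{outward} if it points away from the center of the grid, and \emph{inward} otherwise. Call a rook \emph{special} if both of its words are outward. Two outward words can cross only if their points are in the same layer, so at most $nb$ squares can hold a special rook. We bound the number of placements with $o_i$ special rooks in block $i$. Put $o=\sum o_i\le n-2$ and $k_i=o_i+n/b$, and let $k$ be the mean of the $k_i$.

There are at most $\binom{nb}{o}$ choices for the special rooks. Next, on each side, match the remaining nonempty outward words in order of distance from that side. The $j$th outward word crosses $j-1$ inward words, and these include the partners of all earlier outward words without a special rook. As the first outward word is empty, the number of choices is at most one more than the number of earlier words with a special rook. For a point of block $i$, this is at most $k_i$ on one side and at most $k_i+k_{i-1}$ on the other. Finally, $o+2$ across words and $o+2$ down words remain. The number of placements is therefore at most
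\[
\binom{nb}{o}(o+2)!\prod_{i=1}^4\big(k_i(k_i+k_{i-1})\big)^{n/4-o_i}
\le n^2(nb)^o\,(2k^2)^n\,(n/b)^{-2o},
\]
by the arithmetic--geometric mean inequality. With $L=\ln(n/b^3)\sim\ln d$ and $o=4k-4n/b$, the right side is $(2k^2)^ne^{-4kL}$ times the factor $n^2e^{4nL/b}=e^{O(d/\ln d)}$. The maximum of $(2k^2)^ne^{-4kL}$ is $\big(n/(\sqrt2\,eL)\big)^{2n}$, attained at $k=n/(2L)$. Summing over at most $n^4$ choices of the $o_i$ gives the result.
\end{proof}

\subsection{Weights on words}

For the lower bound we combine matrix scaling with the van der Waerden inequality, a method of estimating permanents used by Linial, Samorodnitsky and Wigderson \cite{LSW}. The method loses a factor of $e$ per rook, while $n$ may be arbitrarily large compared with $d$. Lemma~\ref{lem:master} below removes this difficulty.

Fix $w\in\Sym_n$ with $n\geq3$. Call a rook \emph{forced} if it belongs to every placement, and let $2n-2-\nu$ be the number of forced rooks.

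\begin{lemma}\label{lem:scale}
There are positive weights $\omega(\rho)$ on the nonempty words such that
\begin{equation}\label{eq:sub}
\omega(\rho)\sum_{\rho'\text{ crosses }\rho}\omega(\rho')\le1\quad\text{for every }\rho,
\end{equation}
and $\ln R(w)\geq-\sum_\rho\ln\omega(\rho)-\nu-1$.
\end{lemma}

\begin{proof}
Let $B$ be the $0/1$ matrix recording which across words cross which down words, and let $B_\varepsilon$ be obtained by adding $\varepsilon>0$ to every entry. By Sinkhorn's theorem \cite{Sin}, multiplying the rows and columns of $B_\varepsilon$ by suitable positive weights $\omega_\varepsilon$ gives a doubly stochastic matrix $P_\varepsilon$. These weights satisfy \eqref{eq:sub}, and $\perm B_\varepsilon=\perm P_\varepsilon/\prod_\rho\omega_\varepsilon(\rho)$.

Let $\varepsilon\to0$ along a sequence on which $P_\varepsilon$ converges, say to $P$. The product of the entries of $P_\varepsilon$ along a permutation that is not a placement is at most $\varepsilon$ times the product along a placement, and hence at most $\varepsilon$. By Birkhoff's theorem, $P$ is thus a convex combination of placements, and so has a $1$ at each forced rook. A doubly stochastic matrix of order $\nu$ has permanent at least $\nu!/\nu^\nu\geq e^{-\nu}$ \cite{Ego,Fal}, so $\perm P\geq e^{-\nu}$. Since $\perm B_\varepsilon\to R(w)$, we may take $\omega=\omega_\varepsilon$ with $\varepsilon$ small.
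\end{proof}

Fix these weights, and give the empty words weight $\infty$. Of the two across words of a point $p$, call the one of greater weight \emph{heavy} and the other \emph{light}, breaking ties arbitrarily. Do the same for the down words. Let $x_p$ and $y_p$ be the weights of the light across word and the light down word of $p$. Put
\[
a_p^-=\sum_{q\text{ west of }p}y_q,\qquad a_p^+=\sum_{q\text{ east of }p}y_q,\qquad a_p=\min(a_p^-,a_p^+),\qquad A=\max_pa_p .
\]
Call $p$ \emph{western} if $a_p^-\le a_p^+$, and \emph{eastern} otherwise. The western points lie west of the eastern ones. From now on, the \emph{outward} across word of $p$ is $W_p$ if $p$ is western and $E_p$ if $p$ is eastern; the other is \emph{inward}.

By \eqref{eq:sub}, the words $W_p$ and $E_p$ have weights at most $1/a_p^-$ and $1/a_p^+$. Since $a^-$ increases and $a^+$ decreases from west to east, $\max(a_p^-,a_p^+)\geq A$ for every $p$. Hence every inward across word has weight at most $1/A$, and in particular $x_p\le1/A$. If $\rho$ is the heavy across word of $p$, define its \emph{depth} and its \emph{slack} by
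\[
s(\rho)=\ln(A/a_p)\geq0,\qquad \sigma(\rho)=-\ln\big(\omega(\rho)\,a_p\big)\geq0.
\]
An empty word has depth $\infty$ and slack $0$.

Make the same definitions for down words, using the $x_q$ in place of the $y_q$. This gives \emph{northern} and \emph{southern} points and a constant $A'$ with $y_p\le1/A'$. Put $Q=AA'$ and $\xi=\max(0,\ln Q)$, and let $\Sigma$ be the total slack of all heavy words. Write $u=s-\sigma$, so that a heavy word has weight $e^u/A$ or $e^u/A'$. For every heavy word $\rho$, we then have
\begin{gather}
u(\rho)>0\ \Longrightarrow\ \rho\text{ is outward},\label{eq:out}\\
\sum_{\text{heavy }\rho'\text{ crossing }\rho}e^{u(\rho)+u(\rho')}\le Q.\label{eq:cross}
\end{gather}

The heavy words form four \emph{families}: the across words of the western points, those of the eastern points, the down words of the northern points, and those of the southern points. In each family the depth strictly increases toward the edge of the grid, where the family ends with an empty word. For a nonempty heavy word $\rho$, let $s(\rho)+\Delta(\rho)$ be the depth of the next word in its family. Put
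\[
\phi(\rho)=-\ln\big(1-e^{-\Delta(\rho)}\big)\geq\max\big(0,-\ln\Delta(\rho)\big).
\]
If $\rho$ is an across word of $p$ and the next word belongs to $p'$, then $a_p-a_{p'}=y_{p'}$, and so
\begin{equation}\label{eq:phi}
\phi(\rho)=\ln(a_p/y_{p'}).
\end{equation}

\begin{lemma}\label{lem:master}
For every set $\cT$ of nonempty heavy words,
\[
\ln R(w)\geq\sum_{\rho\in\cT}\big(\phi(\rho)-1\big)+\frac{\Sigma}{3}-3\xi-7.
\]
\end{lemma}

\begin{proof}
In the notation of \eqref{eq:phi}, we have $-\ln(\omega(\rho)y_{p'})=\sigma(\rho)+\phi(\rho)$, and similarly for down words. Summing accounts for every nonempty word exactly once, except for two light across words and two light down words. These four can be put into two across--down pairs, each involving two different points, and $x_py_q\le1$ for $p\neq q$ by \eqref{eq:sub}. Lemma~\ref{lem:scale} therefore gives
\begin{equation}\label{eq:first}
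\ln R(w)\geq\sum_\rho\phi(\rho)+\Sigma-\nu-1.
\end{equation}

Call a heavy word \emph{clean} if it is outward and crosses no heavy word. The \emph{witness} of a family is its deepest word that is not clean, if there is one. Let $\cA$ be the set of heavy words that are strictly shallower than the witness of their family.

Suppose that the $j$ deepest western words are clean. For $i\le j$, the one belonging to column $i$ crosses exactly the light down words of columns $1,\dots,i-1$. By induction on $i\geq 2$, as in the proof of \cite[Theorem~3.7]{LW}, it is always matched to the light down word of column $i-1$. The same holds in the other families. So each nonempty heavy word that is neither in $\cA$ nor a witness holds a forced rook. These rooks are distinct, since each lies in only one heavy word. There are $2n-4$ nonempty heavy words, so $\nu\le|\cA|+6$.

We claim that the depths of the witnesses sum to at most $\Sigma+4\xi$. A witness with $u\le\xi$ has $s\le\sigma+\xi$. A witness $\rho$ with $u(\rho)>\xi$ is outward by \eqref{eq:out}, so it crosses a heavy word $\rho'$. By \eqref{eq:cross}, $u(\rho')<0$ and
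\[
s(\rho)+s(\rho')\le\sigma(\rho)+\sigma(\rho')+\xi.
\]
The pairs $\{\rho,\rho'\}$ are disjoint, because outward words in opposite families cannot cross a common word. Summing over these pairs and over the witnesses in no pair proves the claim.

It follows that $\sum_{\cA}\Delta\le\Sigma+4\xi$, and so \eqref{eq:first} gives
\[
\ln R(w)\geq\sum_\rho\phi(\rho)+\sum_{\rho\in\cA}\Big(\frac23\Delta(\rho)-1\Big)+\frac\Sigma3-3\xi-7.
\]
Every word contributes at least $\phi-1$ to the two sums. Every word also contributes at least $0$, since the minimum of $-\ln(1-e^{-\Delta})+\frac23\Delta$ is $\ln\frac53+\frac23\ln\frac52>1$. Use the first bound on $\cT$ and the second elsewhere.
\end{proof}

The next lemma brings in the shape of $w$.

\begin{lemma}\label{lem:count}
If $D>2\xi$, then at least $2d(w)-2-8\Sigma/D$ heavy words have depth at most $D$.
\end{lemma}

\begin{proof}
Discard the points that have a heavy word of slack at least $D/4$. There are at most $4\Sigma/D$ of them, and we consider only the other points. Call a heavy word \emph{deep} if its depth exceeds $D$. A deep word has $u>3D/4$, and every heavy word has $u>-D/4$. By \eqref{eq:out} and \eqref{eq:cross}, a deep word is outward and crosses no heavy word.

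Let $I$ be the set of points $p$ with a deep western word for which $N_p$ is heavy. If $p,q\in I$ and $p$ were northeast of $q$, then $W_p$ would cross $N_q$. So $I$ is increasing. Likewise, the set $I'$ of points $p$ with a deep southern word for which $E_p$ is heavy is increasing. A point $p$ weakly south of a point of $I'$ has a deep southern word, so $S_p$ is heavy and $p\notin I$. Symmetrically, no point of $I'$ is weakly west of a point of $I$. Thus $I$ lies northwest of $I'$, and $|I|+|I'|\le\lambda_1$.

The three rotations of this argument give one more such bound by $\lambda_1$ and two by $\lambda_1'$. Together, the eight sets count every deep word. So there are at most $2(\lambda_1+\lambda_1')=2n+2-2d(w)$ deep words among at least $2n-8\Sigma/D$ heavy words.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=d(w)$ be large, and put $\Lambda=\ln d$ and $K=d/\Lambda$. By Proposition~\ref{prop:upper}, it remains to show that
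\[
\ln R(w)\geq2d\ln(K/e)-d\ln2-o(d).
\]
We may assume that $\ln R(w)\le2d\ln K$. All estimates below are uniform in $w$ and $n$.

\smallskip
\textbf{Step 1: $Q=O(d)$.} Along the western or the eastern family, $a_p$ rises from $0$ to $A$ in steps of size at most $1/A'=A/Q$. So at least $Q/2$ of its words have $a_p\geq A/2$, and each of these has $\phi\geq\ln(Q/2)$ by \eqref{eq:phi}. If $Q\geq2e$, then Lemma~\ref{lem:master} gives $\frac Q2\ln\frac{Q}{2e}\le2d\Lambda+3\ln Q+7$. Hence $Q=O(d)$ and $\xi\le\Lambda+O(1)$.

\smallskip
\textbf{Step 2: the main term.} Let $D=48\Lambda$, and let $\cT$ be the set of nonempty heavy words with $s+\Delta\le D$. It omits at most four words of depth at most $D$, so Lemma~\ref{lem:count} gives $|\cT|\geq2d-6-\Sigma/(6\Lambda)$. For $\cU\subseteq\cT$, put $G(\cU)=-\sum_{\rho\in\cU}\ln(K\Delta(\rho))$. By Lemma~\ref{lem:master},
\begin{equation}\label{eq:mainterm}
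\begin{aligned}
\ln R(w)&\geq|\cT|\ln(K/e)+G(\cT)+\Sigma/3-O(\Lambda)\\
&\geq2d\ln(K/e)+G(\cT)+\Sigma/6-O(\Lambda).
\end{aligned}
\end{equation}
Our goal is therefore $G(\cT)\geq-d\ln2-o(d)$.

Jensen's inequality shows that
\begin{equation}\label{eq:jensen}
|\cU|=\theta d\quad\text{and}\quad\sum_{\cU}\Delta\le c\Lambda\qquad\Longrightarrow\qquad G(\cU)\geq\theta d\ln(\theta/c).
\end{equation}
Since $\sum_\cT\Delta\le4D$, we can always take $c=192$. Thus $G(\cU)\geq-O(d)$ for all $\cU$, and $G(\cU)\geq-o(d)$ if $|\cU|=o(d)$. Comparing \eqref{eq:mainterm} with $\ln R(w)\le 2d\ln K$, we obtain
\[
\Sigma=O(d),\qquad|\cT|\le2d+o(d),\qquad G(\cU)=G(\cT)-G(\cT\setminus\cU)\le O(d)\ \text{ for all }\cU\subseteq\cT.
\]

\smallskip
\textbf{Step 3: the four quadrants.} Let $\eta=\sqrt\Lambda$ and $\Lambda^*=\Lambda+3\eta$. For the set $\cU$ of words with $s+\Delta\le2\eta$, we can take $c=8/\eta=o(1)$ in \eqref{eq:jensen}. As $G(\cU)\le O(d)$, this forces $|\cU|=o(d)$. Call a point \emph{good} if both of its heavy words are nonempty, have depth greater than $2\eta$, and have slack at most $\eta$. Since $\Sigma=O(d)$, all but $o(d)$ points are good. For the rest of this step we consider only good points.

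Their heavy words have $u>\eta$ and so are outward. By \eqref{eq:cross}, each of these words crosses at most $Qe^{-2\eta}=o(d)$ of the others, and the depths of two that cross sum to at most $\xi+2\eta\le\Lambda^*$.

Consider the northwest quadrant, meaning the points that are both northern and western. Write $s_p$ and $t_p$ for the depths of $W_p$ and $N_p$. Then $W_p$ crosses $N_q$ exactly when $s_p<s_q$ and $t_p>t_q$. Choose \emph{thresholds} $\alpha,\beta\geq0$ with $\alpha+\beta=\Lambda^*$ so that
\[
\#\{p:s_p\le\alpha\}-\#\{p:t_p\le\beta\}
\]
has absolute value at most $2$. This is possible because the difference is nondecreasing in $\alpha$, is at most $0$ when $\alpha=0$, is at least $0$ when $\beta=0$, and has jumps of size at most $2$.

The sets $\{p:s_p\le\alpha,\ t_p>\beta\}$ and $\{q:s_q>\alpha,\ t_q\le\beta\}$ then differ in size by at most $2$. Every $W_p$ from the first crosses every $N_q$ from the second, so both sets have size $o(d)$. Among the points with $s_p>\alpha$ and $t_p>\beta$, no two heavy words cross, so these points form an increasing sequence. Call the points with $s_p\le\alpha$ and $t_p\le\beta$ \emph{central}.

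Do the same in the other three quadrants, each with its own two thresholds. The monotone sequences from opposite quadrants join to form one increasing and one decreasing sequence. Hence there are at least $n-\lambda_1-\lambda_1'-o(d)=d-o(d)$ central points.

Each family now has two thresholds, one from each adjacent quadrant. For each threshold, at most one word of the family has that threshold in its interval $[s,s+\Delta)$. Remove the at most eight points with such a word from the central points, and let $\cU$ be the set of heavy words of the remaining central points. Then $\cU\subseteq\cT$. Since $|\cT|\le2d+o(d)$, we have $|\cU|=2d+o(d)$ and $|\cT\setminus\cU|=o(d)$. So $G(\cT)\geq G(\cU)-o(d)$.

\smallskip
\textbf{Step 4: the constant.} Award each family to the adjacent quadrant that gave it the larger threshold, breaking ties arbitrarily. A quadrant awarded $j\in\{0,1,2\}$ families gets the \emph{score} $(1+j)/2$, so the four scores sum to $4$. For $\rho\in\cU$, let $\kappa(\rho)$ be the total score of those quadrants whose threshold on the family of $\rho$ is at least $s(\rho)$. The two thresholds of each quadrant sum to $\Lambda^*$, so
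\[
\sum_{\rho\in\cU}\kappa(\rho)\Delta(\rho)\le4\Lambda^*.
\]

Take a central point in a quadrant awarded $j$ families. For each of its two heavy words, $\kappa$ includes the score of this quadrant. If the family of the word was awarded to a neighboring quadrant, then $\kappa$ also includes the score of that neighbor, which is at least $1$. For $j=2,1,0$, the product of the two values of $\kappa$ is thus at least $\frac32\cdot\frac32$, $1\cdot2$ and $\frac32\cdot\frac32$, respectively. In every case it is at least $2$. By Jensen's inequality,
\[
G(\cU)=\sum_{\cU}\ln\kappa-\sum_{\cU}\ln(K\kappa\Delta)
\geq\frac{|\cU|}{2}\ln2+|\cU|\ln\frac{|\cU|}{4K\Lambda^*}
=d\ln2-2d\ln2+o(d).
\]
This gives $G(\cT)\geq-d\ln2-o(d)$, as required.
\end{proof}

\section{The range of the number of placements}\label{sec:large}

\subsection{Permutation grids with many placements}

Let $r(n)=\max_{w\in\Sym_n}R(w)$. Conjecture~3.14 of \cite{LW} says that $r(n)$ is attained by a layered permutation with layer sizes $(m,1,\dots,1,m)$. This fails for all large $n$, and by a superexponential factor. Our construction uses the same kind of Ferrers-board count as \cite[Proposition~3.15]{LW}, but replaces each outer layer by a sequence of blocks that double in size.

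\begin{theorem}\label{thm:max}
For $n\geq4$, we have $\big(n/(64e)\big)^{2n}\le r(n)\le n^{2n}$. A layered permutation in $\Sym_n$ with layer sizes $(m,1,\dots,1,m)$ has at most $n\big(n/\sqrt{\ln n}\big)^{2n}$ placements.
\end{theorem}

\begin{proof}
There are $2n-2$ across words, each of length less than $n$, so $r(n)\le n^{2n}$.

By \cite[Proposition~3.15]{LW}, the layered permutation has $\sum_{k=1}^m\big(S(m,k)\,k!\,k^{n-2m}\big)^2$ placements, where $S(m,k)$ is a Stirling number of the second kind. Since $S(m,k)\,k!\le k^m$, this is at most $n\,m^{2(n-m)}$. The stated bound follows at once if $m\le n/\sqrt{\ln n}$. Otherwise $m^{n-m}\le n^{n-m}\le\big(ne^{-\sqrt{\ln n}}\big)^n$, which also suffices.

For the lower bound, let $K$ be the power of $2$ with $4(K-1)\le n<4(2K-1)$, so that $n/8<K\le n/2$. Put $t=n-4(K-1)$ and $v_m=(m+1)\cdots(2m)\,1\cdots m$. Let $w$ be the block-diagonal permutation with blocks
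\[
v_1,\ v_2,\ v_4,\ \dots,\ v_{K/2},\ \ 1\,2\cdots t,\ \ v_{K/2},\ \dots,\ v_2,\ v_1.
\]
We build placements from the northwest, calling the unmatched east and south words of the points already treated \emph{open}. In $v_1$, put a rook in the corner of the grid. This leaves two open words of each kind.

Suppose that $m$ words of each kind are open when we reach $v_m$. Match the west words of its upper half to the north words of its lower half, in $m!$ ways. For each point of the upper half in turn, match its north word to one of the $m$ open east words, and open its own east word. Treat the west and south words of the lower half in the same way. Then open the remaining $2m$ words of the block. We have had $m!\,m^{2m}$ choices, and $2m$ words of each kind are now open. In the same way, each of the $t$ middle points gives $K^2$ choices.

Treat the other blocks symmetrically, starting from the southeast. The two sets of open words can then be matched in $K!^2$ ways. With $m$ running over $1,2,4,\dots,K/2$, we have $\prod m^m=K^{K-1}\prod(m/K)^m\geq K^{K-1}4^{-K}$. Using $m!\geq(m/e)^m$, we obtain
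\[
R(w)\geq K!^2K^{2t}\prod_m(m!\,m^{2m})^2\geq K^{2n+2}(8e)^{-4K}\geq\Big(\frac n{64e}\Big)^{2n}.\qedhere
\]
\end{proof}

\subsection{Numbers that count placements}

Conjecture~3.10 of \cite{LW}, based on the data for $n\le8$, says that the values of $R$ are the positive integers other than $4$, $12$, and those congruent to $3$ modulo $4$. Theorem~\ref{thm:skew} confirms that $3$ and $4$ are missing. However, the congruence condition already fails for $n=9$. To produce many values from one permutation, we encode binary expansions in extra rows. We use the notation of Section~\ref{sec:basic}.

\begin{lemma}\label{lem:binary}
Let $w\in\Sym_n$ with $1<w_1<n$, and let $X,Y\geq0$ be integers. Suppose that $1<w_n<n$ or $Y=0$. Then $\langle XF+f_{X\bmod2},\ YF+f'_{Y\bmod2}\rangle$ is a value of $R$.
\end{lemma}

\begin{proof}
Let $p_0$ be the point in the first row. Insert $\ell\geq 0$ new rows directly below it, with points $p_1,\dots,p_\ell$ in order, and write $p_{\ell+1}$ for the old second point. Each new point goes in a new column, either west or east of all the old columns. On each side, earlier points go farther out. If $Y>0$, insert rows above the last row in the mirror-image way, interleaving the two sets of new columns arbitrarily.

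Consider the new western points from west to east, followed by the westernmost old point. The west word of each crosses, in the preceding columns, exactly those down words that meet the old rows $2,\dots,n-1$. By induction, it is always matched to the last of them. The same holds in the east. After these forced rooks are placed, a new point $p_i$ retains only $N_{p_i}$ and the across word $h_i$ that spans all the old columns.

For $1\le i\le\ell+1$, the remaining words that cross $N_{p_i}$ are $h_1,\dots,h_{i-1}$ and one across word of $p_0$. Let $\epsilon_i=0$ if $p_i$ is on the same side of the column of $p_0$ as $p_1$, and $\epsilon_i=1$ otherwise. Exactly one way of matching $N_{p_1},\dots,N_{p_i}$ leaves an across word of $p_0$ unused, and that word points away from $p_1$. Let $U_i$ count the other ways, each of which leaves one of $h_1,\dots,h_{i-1}$ unused. Then $U_1=0$ and $U_i=2U_{i-1}+\epsilon_i$. We can choose $\ell$ and the sides of the new points so that $\epsilon_2\cdots\epsilon_{\ell+1}$ is the binary expansion of $X$, and then $U_{\ell+1}=X$.

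The unused word must take its rook in an old column. An unused $h_i$ contributes $F$. An unused word of $p_0$ contributes $f_{\epsilon_{\ell+1}}=f_{X\bmod 2}$. The bottom rows are treated independently in the same way.
\end{proof}

\begin{theorem}\label{thm:values}
We have $R(371592648)=387\equiv3\pmod4$. The set of values of $R$ contains every positive integer congruent to $1$ or $2$ modulo $4$, and has natural density one.
\end{theorem}

\begin{proof}
For $w=213$, the values of $\langle f,f'_0\rangle$ at $f=f_0,f_1,F$ are $1,0,2$. Lemma~\ref{lem:binary} with $Y=0$ gives $2X+1$ for all even $X$ and $2X$ for all odd $X$. These are the positive integers congruent to $1$ or $2$ modulo $4$.

Now let $w=371592648$, so that $f_0=z_{12}$, $f_1=F-f_0-z_3$ and $f_0'=z_9$. We read the first four rows downward and the last four upward. Every term of $T_2T_6T_4(z_4f')$ contains $z_1$, so
\[
\langle f,f'\rangle=[z_2\cdots z_8]\;z_{2345678}\,\Phi(f)\,\Psi(f'),
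\]
where $\Phi(f)=[z_9]\,T_5T_1T_7(z_7f)\big|_{z_1=0}$ and $\Psi(f')=[z_1z_9]\,T_2T_6T_4(z_4f')$. Put
\begin{gather*}
U=z_{67}+2z_8,\qquad V=3z_6z_7+6z_6z_8+4z_7z_8,\qquad V'=6z_6z_7+14z_6z_8+10z_7z_8,\\
I=2z_3z_4+6z_3z_5+2z_4z_5,\qquad J=4z_3+2z_{45}.
\end{gather*}
Expanding the definitions gives
\begin{align*}
\Phi(f_0)&=(5z_2z_3+5z_2z_4+4z_3z_4)\,U+z_{234}V,\\
\Phi(z_3)&=(z_2z_3+z_3z_4)\,U,\\
\Phi(F)&=8(z_2z_3+z_2z_4+z_3z_4)\,U+z_{234}V',\\
\Psi(f'_0)&=(2z_3+z_{45})\,z_{78}\,z_{345678},\\
\Psi(F)&=Iz_{3456}+2(I+Jz_{3456})\,z_{78}+6Jz_7z_8.
\end{align*}
The coefficient of $z_2\cdots z_8$ in $z_{2345678}\,h\,\Psi(f')$ is as follows.
\[
\begin{array}{c|ccccc}
h&z_2z_3U&z_2z_4U&z_3z_4U&z_{234}V&z_{234}V'\\\hline
f'=f'_0&20&30&5&117&260\\
f'=F&114&210&24&994&2240
\end{array}
\]
So at $f=f_0,z_3,F$, the values of $\langle f,f_0'\rangle$ are $387,25,700$, and those of $\langle f,F\rangle$ are $2710,138,5024$. In particular, $R(w)=387$. Taking $Y=2y$ in Lemma~\ref{lem:binary} and writing $\pi_y=175+2512y$, we obtain the values
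\begin{equation}\label{eq:progressions}
387+5420y+4\pi_yX\quad(X\text{ even}),\qquad\qquad288+4352y+4\pi_yX\quad(X\text{ odd}).
\end{equation}

We use the following consequence of the Chinese remainder theorem. Suppose that a subset of a residue class modulo $M$ contains an infinite progression of difference $M\pi$ for each $\pi$ in a set of primes with $\sum1/\pi=\infty$. Then it has relative density one in the class, because $\prod(1-1/\pi)=0$. By Dirichlet's theorem, the primes in any reduced residue class form such a set.

For fixed $y$, the two progressions in \eqref{eq:progressions} have difference $8\pi_y$, and lie in the classes $3+4y$ and $4$ modulo $8$. For $y$ of either parity, $\pi_y$ runs through a reduced residue class modulo $5024$. Hence almost all integers congruent to $3$, $4$ or $7$ modulo $8$ are values of $R$.

Finally, \eqref{eq:sixteen} and Lemma~\ref{lem:binary} give the values $8(1+4x)(2+5y)$ for all $x,y\geq0$. Fix $k\geq0$ and $c\in\{1,2,3,4\}$. Take $1+4x=5^k\pi$, where $\pi\equiv1\pmod4$ is a prime with $2\pi\equiv c\pmod5$. As $y$ varies, we get a progression of difference $M\pi$ in the class $8\cdot5^kc$ modulo $M=8\cdot5^{k+1}$. So almost all integers in each of these classes are values of $R$, and hence so are almost all multiples of $8$.
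\end{proof}

\section{Questions}\label{sec:questions}

\subsection{Exact minima}

Theorem~\ref{thm:main} is asymptotic, and it uses only the first row and column of the shape.

\begin{question}
What is the least value of $R(w)$ among the permutations of a given Robinson--Schensted shape?
\end{question}

\subsection{Missing values}

Theorems~\ref{thm:skew} and~\ref{thm:values} do not determine the set of values of $R$ exactly. In particular, we have not decided the prediction in \cite{LW} that $4$ and $12$ are precisely the missing multiples of $4$.

\begin{question}
Are only finitely many positive integers missing? What is the least value of $R$ that is congruent to $3$ modulo $4$?
\end{question}

\subsection{The maximum}

We have not tried to optimize the constants in Theorem~\ref{thm:max}.

\begin{question}
Does $r(n)^{1/(2n)}/n$ converge, and if so, to what?
\end{question}

\end{document}
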